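# Steinberg summands and the recognition of Brown–Gitler spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y_n$ be the quotient by $(\mathbb Z/2)^n$ of the free part of two copies of the reduced regular representation. We prove that the Steinberg summand of $Y_n$ is a wedge of suspensions of the Brown–Gitler spectra $\mathbf B(2^j-1)$, $0\le j\le n$. This splitting was predicted by Nguyen Dang Ho Hai, who established it in cohomology. It follows from a criterion that recognizes Brown–Gitler spectra by means of manifolds and Stiefel–Whitney classes.

We also measure the failure of cohomology to recognize these spectra. The spectrum $\mathbf B(m)$ is determined by its cohomology exactly when $m\le 7$ or $m\in\{10,11,14,15\}$. The number $N(m)$ of homotopy types with this cohomology satisfies $\log_2\log_2N(m)\sim\frac23(\log_2m)^2$.

**Contents**

1. Introduction
2. Injective modules and their realizations
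3. Construction of the maps and the splitting
4. A description of $Y_n$
5. Spectra with Brown–Gitler cohomology
6. Appendix: the asymptotic count

## 1. Introduction

A finite spectrum is seldom determined by its cohomology as a module over the mod 2 Steenrod algebra $\mathcal A$. Even when that module is familiar, identifying the spectrum can be hard. The Brown–Gitler spectra $\mathbf B(m)$ [BG73] are a case in point. We index them so that
$$H^*\mathbf B(m)=\mathcal A/\mathcal A\{\chi(\mathrm{Sq}^i):2i>m\}.$$
Brown and Peterson [BP78] characterized them using normal bundles of suitably adapted manifolds. Hunter and Kuhn [HK00] characterized their duals by the existence of a map to a suspension spectrum that is surjective in cohomology. Both criteria require a particular geometric map, which may not be available in a given example.

This paper treats an example coming from the Steinberg representation. Let $V=(\mathbb Z/2)^n$, and let $W$ be the sum of two copies of its reduced real regular representation. Let $Y_n$ be the quotient by $V$ of the open subset of $W$ on which $V$ acts freely. The group $\mathrm{GL}_n(\mathbb F_2)$ acts on $Y_n$, so the Steinberg idempotent $e_n$ splits off a stable summand, as in [MP83]. Put
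$$d=2^{n+1}-2-n.$$
Hai [Hai21] showed that the cohomology of this summand is a sum of suspensions of the modules $H^*\mathbf B(2^j-1)$. At the end of his introduction he posed the problem of realizing this decomposition by an equivalence of spectra.

Our first result solves that problem. All spectra are localized at 2, so the statement also holds after 2-completion.

**Theorem 1.1.** *For every $n\ge1$ there is an equivalence*
$$e_n\,\Sigma^\infty (Y_n)_+\;\simeq\;\bigvee_{j=0}^n\Sigma^{\,d-(2^j-1)}\,\mathbf B(2^j-1).$$
*More generally, let $\xi$ be the virtual bundle of rank zero on $Y_n$ defined by $W-\dim W$. Then $e_nY_n^{a\xi}$ is equivalent to this same wedge for every $a\in\mathbb Z$.*

This has a consequence for the Mitchell–Priddy spectrum $\mathbf M(n)=e_n\Sigma^\infty BV_+$.

**Corollary 1.2.** *In degrees at most $d$, every class of $H_*\mathbf M(n)$ annihilated by the positive Steenrod operations is spherical. The mod 2 Hurewicz image in this range has a basis consisting of one class in each degree $d-2^j+1$, $0\le j\le n$.*

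Theorem 1.1 is deduced from the following criterion. Manifolds are smooth and need not be connected.

**Theorem 1.3.** *Let $k\ge0$, and let $E$ be a finite spectrum with*
$$H^*E\cong\bigoplus_i\Sigma^{k-m_i}H^*\mathbf B(m_i),\qquad 0\le m_i\le k.$$
*The following conditions are equivalent.*

1. *There is an equivalence $E\simeq\bigvee_i\Sigma^{k-m_i}\mathbf B(m_i)$.*
2. *There are a closed $k$-manifold $M$, a virtual vector bundle $\zeta$ of rank zero on $M$ with $w(\zeta)\,w(TM)=1$, and a map $M^\zeta\to E$ that is surjective in homology.*

When $\zeta$ is the stable normal bundle, the implication $2\Rightarrow1$ is the dual of the Hunter–Kuhn criterion. The new point is that $\zeta$ need only have the Stiefel–Whitney classes of the normal bundle. This matters for Theorem 1.1. On the manifolds we use, the normal bundle corresponds to $a=-1$, whereas Hai's problem is the case $a=0$. For $n\geq4$ the bundle $\xi$ is not fibre homotopy trivial (Remark 4.2).

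One may ask whether cohomology alone could suffice. Let $N(m)$ be the number of homotopy types of finite 2-local spectra whose cohomology is isomorphic to $H^*\mathbf B(m)$ over $\mathcal A$.

**Theorem 1.4.** *The number $N(m)$ is finite, and the following hold.*

1. *$N(m)=1$ if and only if $m\in\{0,1,\dots,7,10,11,14,15\}$.*
2. *$N(m)=2$ for $m\in\{8,9,12,13\}$.*
3. *As $m\to\infty$,*
$$\log_2\log_2N(m)=\tfrac23(\log_2m)^2+O(\log m\,\log\log m).$$

Nonstandard realizations of *sums* of Brown–Gitler modules were known. For instance, Kuhn and McCarty [KM13] distinguish the cofibre of $4$ on $\Sigma^\infty\mathbb RP^4$ from $\mathbb RP^4\vee\Sigma\mathbb RP^4$. We know of no earlier determination of the list in part 1, nor of the growth of $N(m)$.

Section 2 collects the results we quote. Section 3 proves Theorem 1.3 and deduces Theorem 1.1 from a geometric description of $Y_n$, which is established in Section 4. Section 5 uses the Adams spectral sequence to bound $N(m)$ on both sides. The count needed for Theorem 1.4(3) is in the appendix.

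## 2. Injective modules and their realizations

Homology and cohomology have coefficients in $\mathbb F_2$. Spectra are bounded below and of finite type, with the exception of the arbitrary suspension spectra allowed in Theorem 2.1. A pointed space is identified with its suspension spectrum. The Spanier–Whitehead dual of a finite spectrum $X$ is written $X^\vee$. We put
$$\mathrm{Ext}^{s,t}(K,K')=\mathrm{Ext}^s_{\mathcal A}(K,\Sigma^tK').$$

### 2.1. The Brown–Gitler modules

Let $\mathcal U$ be the category of unstable $\mathcal A$-modules. The injective object $J(m)$ is defined by the natural isomorphism
$$\mathrm{Hom}_{\mathcal U}(K,J(m))\cong(K^m)^*.$$
The following facts are in [Sch94, Chapter 2].

The module $J(m)$ has a basis indexed by the sequences $(c_j)_{j\ge0}$ of nonnegative integers with $\sum c_j2^j=m$. Such a sequence has degree $\sum c_j$. Thus the lowest degree of $J(m)$ is $\alpha(m)$, the number of ones in the binary expansion of $m$, and $\mathrm{End}\,J(m)=\mathbb F_2$.

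For $m\ge1$ there is a unique nonzero map $\sigma:\Sigma J(m-1)\to J(m)$. It is an isomorphism for odd $m$. For $m=2h$ it belongs to Mahowald's exact sequence
$$0\to\Sigma J(m-1)\xrightarrow{\ \sigma\ }J(m)\to J(h)\to0.\tag{1}$$

### 2.2. The Brown–Gitler spectra

Put $\mathbf T(m)=\Sigma^m\mathbf B(m)^\vee$. Then $H^*\mathbf T(m)\cong J(m)$. Let $\iota_m$ be the nonzero class in $H_m\mathbf T(m)$.

A spectrum is *spacelike* if it is a retract of a suspension spectrum. We call a spectrum $X$ *receptive* if, for every $m\geq0$, every class of $H_mX$ has the form $f_*\iota_m$ for some $f:\mathbf T(m)\to X$. When $H^*X$ is unstable and of finite type, this says that every $\mathcal A$-linear map $H^*X\to J(m)$ is induced by a map of spectra.

**Theorem 2.1.** *Spacelike spectra are receptive* [BG73]. *The spectra $\mathbf T(m)$ are spacelike* [Goe85, Lan88].

See [Kuh23, §5] for this formulation.

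### 2.3. Hai's decomposition

Write $P_n=H^*B(\mathbb Z/2)^n$. Let $Q_n$ be the quotient of $P_n=H^*BV$ by the elements
$$\prod_{\lambda\in V^*\setminus\Pi}\lambda^2,$$
where $\Pi$ runs over the hyperplanes of $V^*$. This is the ring $R_{n,2}$ of [Hai21]. Let $b_n$ be the number of unordered bases of $V^*$.

**Theorem 2.2** [Hai21].

1. *The dimension of $Q_n$ is $2^nb_n$.*
2. *The map $P_n\to Q_n$ induces an isomorphism on $\mathcal A$-indecomposables in degrees at most $d$.*
3. *The Steinberg summand of $Q_n$ is isomorphic over $\mathcal A$ to $\bigoplus_{j=0}^n\Sigma^{d-(2^j-1)}H^*\mathbf B(2^j-1)$.*

Parts 2 and 3 are Theorems 1.2(2a) and 1.5 of that paper. For part 1, Proposition 2.2 and §3 there identify the Hilbert series of $Q_n$ with the $h$-polynomial of a matroid complex. The total dimension is therefore the number of facets. These are indexed by the bases of $V^*$ equipped with a subset.

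### 2.4. The derived functors of destabilization

Let $D$ be the left adjoint of the inclusion of $\mathcal U$ in the category of $\mathcal A$-modules, and let $D_s$ be its left derived functors. The extension
$$0\to P_1\to H^*\mathbb RP_{-1}^\infty\to\Sigma^{-1}\mathbb F_2\to0$$
detects the transfer $t:B\mathbb Z/2_+\to S^0$. Let $\theta_s\in\mathrm{Ext}^{s,s}(\mathbb F_2,P_s)$ be its $s$-th tensor power. For unstable $K$, cap product with
$$\theta_s\otimes K\in\mathrm{Ext}^{s}_{\mathcal A}(\Sigma^{1-s}K,\Sigma P_s\otimes K)$$
gives a natural map $D_s(\Sigma^{1-s}K)\to\Sigma P_s\otimes K$.

**Theorem 2.3** (Lannes–Zarati [LZ87]). *This map is injective. Its image is $\Sigma R_sK$, where $R_s$ is Singer's functor. The functor $R_s$ is exact, and*
$$\sum_i\dim(R_sK)^i\,z^i=\frac{\sum_i\dim K^i\,z^{2^si}}{\prod_{i=0}^{s-1}\bigl(1-z^{2^s-2^i}\bigr)}.\tag{2}$$

We now pass from injectivity in $\mathcal U$ to Ext groups over $\mathcal A$. This technique appears in [Goe86, LZ87]. Hai, Schwartz and Nam [HSN09, §5] apply it to a resolution by products of Steinberg and Brown–Gitler modules.

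**Corollary 2.4.** *For unstable $K$ there is a natural isomorphism*
$$\mathrm{Ext}^{s,s-1}(K,J(m))\cong\bigl((R_sK)^{m-1}\bigr)^*.$$
*Every element of this group has the form $g_*(\theta_s\otimes K)$ for some $g:\Sigma P_s\otimes K\to J(m)$.*

*Proof.* Let $F_\bullet$ be a free resolution of $\Sigma^{1-s}K$. Then $\mathrm{Hom}_{\mathcal A}(F_\bullet,J(m))=\mathrm{Hom}_{\mathcal U}(DF_\bullet,J(m))$. Since $J(m)$ is injective in $\mathcal U$, the $s$-th cohomology of this complex is $\mathrm{Hom}_{\mathcal U}(\Sigma R_sK,J(m))$. Under this identification $g_*(\theta_s\otimes K)$ is the restriction of $g$ to $\Sigma R_sK$. By injectivity again, every map on $\Sigma R_sK$ is such a restriction. ∎

## 3. Construction of the maps and the splitting

We construct maps out of $\mathbf T(m)$ and prove Theorem 1.3. We then prove Theorem 1.1, assuming a proposition that is established in the next section.

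### 3.1. Construction of the maps

For spectra with injective cohomology, the first lemma is contained in [HK00]. We need it without that hypothesis. The proof uses the Goodwillie tower of $\Sigma^\infty\Omega^\infty$, whose homology is studied in [KM13].

**Lemma 3.1.** *Let $Z$ be a finite pointed complex, and let $X\to\Sigma^\infty Z$ be injective in homology. Then $X$ is receptive.*

*Proof.* The hypothesis implies that $X$ is connective. We first remove its cells of dimension zero.

Stably, $Z$ is the wedge of a connected complex $Z'$ and some copies of $S^0$. Since $H_0X\to \widetilde H_0Z$ is injective, we can project onto a wedge $S'$ of some of these spheres so that $H_0X\cong H_0S'$. By the Hurewicz theorem and Nakayama's lemma, $\pi_0X\to\pi_0S'$ is onto. Hence $X\simeq S'\vee X'$, where $X'$ is $0$-connected and $X'\to Z'$ is injective in homology. The spectrum $S'$ is receptive. We may therefore assume that $X$ is $0$-connected and $Z$ is connected.

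Let $G_rX$ be the $r$-th Goodwillie approximation to $\Sigma^\infty\Omega^\infty X$. We use the following properties [KM13, §1.1]:

- $G_1X=X$, and the map $\Sigma^\infty\Omega^\infty X\to G_1X$ is the evaluation.
- There are natural cofibrations $(X^{\wedge r})_{h\Sigma_r}\to G_rX\to G_{r-1}X$.
- The map $\Sigma^\infty\Omega^\infty X\to G_rX$ is $r$-connected.

Consider the connecting maps
$$\partial_r^X:H_qG_{r-1}X\longrightarrow H_{q-1}\bigl((X^{\wedge r})_{h\Sigma_r}\bigr).$$
They vanish for $\Sigma^\infty Z$. Indeed, Snaith's splitting [Sna74] gives
$$\dim\widetilde H_q(\Omega^\infty\Sigma^\infty Z)=\sum_{r\geq1}\dim \widetilde H_q\bigl((Z^{\wedge r})_{h\Sigma_r}\bigr),$$
and a nonzero connecting map would make the left side smaller in some degree.

The homology of $(X^{\wedge r})_{h\Sigma_r}$ is naturally $H_*(\Sigma_r;(H_*X)^{\otimes r})$. This functor of the graded vector space $H_*X$ preserves injections, because injections of vector spaces split. By naturality, every $\partial_r^X$ is zero.

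Thus $H_*G_rX\to H_*X$ is onto for every $r$, and so $H_*\Omega^\infty X\to H_*X$ is onto. Apply Theorem 2.1 to the space $\Omega^\infty X$. ∎

**Lemma 3.2.** *Let $Z$ be a finite pointed complex, and consider maps $X\to E\leftarrow\Sigma^\infty Z$. Suppose that the first is injective and the second is surjective in homology. Then $X$ is receptive.*

*Proof.* Let $X'$ be the homotopy pullback. The Mayer–Vietoris sequence is short exact, so
$$H_*X'=H_*X\times_{H_*E}\widetilde H_*Z.$$
This injects into $\widetilde H_*Z$ and surjects onto $H_*X$. The first fact makes $X'$ receptive, by Lemma 3.1. The second then makes $X$ receptive. ∎

The required surjection comes from a classical property of frame bundles.

**Lemma 3.3.** *Let $\eta$ be a virtual vector bundle of rank zero on a closed manifold $M$, with $w(\eta)=1$. Then there are a closed manifold $M'$ and a map $\Sigma^\infty M'_+\to M^\eta$ that is surjective in homology.*

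*Proof.* Write $\eta=\eta'-\mathbb R^r$, where $\eta'$ is a Euclidean bundle of rank $r$. Let $M_i$ be the bundle of orthonormal $i$-frames in $\eta'$, so that $M_0=M$.

For $i<r$, the map $M_{i+1}\to M_i$ is the sphere bundle of the orthogonal complement of the frame. This complement has rank $r-i$ and is stably the pullback of $\eta'$. Its mod 2 Euler class is therefore zero. By the Gysin sequence, $H_*M_{i+1}\to H_*M_i$ is onto.

Take $M'=M_r$. By the Thom isomorphism, $(M')^\eta\to M^\eta$ is onto in homology. The pullback of $\eta$ to $M'$ is trivial, so $(M')^\eta\simeq\Sigma^\infty M'_+$. ∎

### 3.2. Proof of the criterion

*Proof of Theorem 1.3.* Assume condition 2 and put $X=\Sigma^kE^\vee$. Then $H^*X\cong\bigoplus_iJ(m_i)$. By Atiyah duality, the dual of $M^\zeta\to E$ is a map
$$X\longrightarrow M^\eta,\qquad \eta=\mathbb R^k-TM-\zeta,$$
which is injective in homology. The bundle $\eta$ has rank zero and $w(\eta)=1$. Lemmas 3.3 and 3.2 show that $X$ is receptive.

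Realize each projection $H^*X\to J(m_i)$ by a map $\mathbf T(m_i)\to X$. The resulting map $\bigvee_i\mathbf T(m_i)\to X$ is an isomorphism in cohomology, hence an equivalence. Dualizing gives condition 1.

For the converse, taking disjoint unions reduces us to $E=\Sigma^{k-m}\mathbf B(m)$. Choose a split injection $\mathbf T(m)\to\Sigma^\infty Z$. By Thom's theorem, the image of $\iota_m$ is represented by a map $M_0\to Z$ from a closed $m$-manifold. Put $M=M_0\times S^{k-m}$. By Theorem 2.1 there is a map $f:\mathbf T(m)\to\Sigma^\infty M_+$ with $f_*\iota_m=[M_0\times\mathrm{pt}]$.

A map to $J(m)$ is determined by its effect in degree $m$. Hence the composite $\mathbf T(m)\to M_+\to Z$ agrees in cohomology with the split injection, and $f$ is injective in homology. Its dual $M^{\mathbb R^k-TM}\to E$ satisfies condition 2. ∎

**Remark 3.4.** The theorem fails if $\zeta$ is only a spherical fibration. Let $E$ be obtained from the Moore spectrum $\mathbf B(3)=S/2$ by attaching a 3-cell to the bottom cell along the nonzero element of $\pi_2^s$. This element stays nonzero in $\pi_2(S/2)$. So $E$ has the cohomology of $\mathbf B(3)\vee\Sigma^3\mathbf B(0)$ without being equivalent to it.

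On the other hand, the subcomplex $S^0\cup e^3$ is the Thom spectrum of a spherical fibration over $S^3$ with trivial Stiefel–Whitney classes. Together with a 3-manifold supplied by the theorem for $\mathbf B(3)$, it gives a homology surjection onto $E$.

### 3.3. Proof of the splitting

The next section proves the following.

**Proposition 3.5.** *The spectrum $\Sigma^\infty(Y_n)_+$ is finite, and:*

1. *There are a closed $d$-manifold $M$ and a map $M\to Y_n$, surjective in homology, such that $w(TM)=w(\xi|_M)=1$.*
2. *The classifying map $Y_n\to BV$ induces an isomorphism $Q_n\cong H^*Y_n$.*

*Proof of Theorem 1.1.* By part 1, $H^*Y_n$ injects into $H^*M$, so $w(\xi)=1$ on $Y_n$. The bundle $\xi$ is $\mathrm{GL}_n$-equivariant, because $W$ is a representation of $V\rtimes\mathrm{GL}_n$. The Thom isomorphism $H^*Y_n^{a\xi}\cong Q_n$ is therefore both $\mathcal A$-linear and equivariant.

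By Theorem 2.2(3), the finite spectrum $E=e_nY_n^{a\xi}$ has the cohomology required in Theorem 1.3, with $k=d$ and $m_j=2^j-1$. The composite
$$M^{a\xi}\longrightarrow Y_n^{a\xi}\longrightarrow E$$
is onto in homology, and $w(a\xi)\,w(TM)=1$. Theorem 1.3 applies. ∎

*Proof of Corollary 1.2.* The annihilated homology classes are dual to the $\mathcal A$-indecomposables of cohomology. By Theorem 2.2(2), the map $e_n(Y_n)_+\to\mathbf M(n)$ is bijective on annihilated classes of degree at most $d$. Each $H^*\mathbf B(m)$ is cyclic. So the annihilated classes of the wedge in Theorem 1.1 are spanned by the bottom classes of its summands, and these are spherical. Conversely, every spherical class is annihilated. ∎

## 4. A description of $Y_n$

We prove Proposition 3.5. Part 2 is announced in [Hai21] as an application of [DJ91], and we include a proof. Part 1 has an algebraic counterpart in [Hai21, Proposition 4.3], where $Q_n$ is embedded in a product of truncated polynomial algebras with trivial Wu classes. The filtration in §4.2 is a geometric form of the usual shelling of a matroid.

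### 4.1. The manifold of a flag

Let $\Lambda=V^*\setminus\{0\}$. We identify $W$ with $\mathbb C^\Lambda$, where $v\in V$ multiplies the coordinate $z_\lambda$ by $(-1)^{\lambda(v)}$. A point has trivial stabilizer exactly when its support $\{\lambda:z_\lambda\ne0\}$ spans $V^*$.

For a complete flag $F=(0=F_0\subset F_1\subset\dots\subset F_n=V^*)$, put
$$W_i=\mathbb C^{F_i\setminus F_{i-1}},\qquad M_F=\bigl(S(W_1)\times\dots\times S(W_n)\bigr)/V.$$
The support of a point of this product meets every $F_i\setminus F_{i-1}$, so it spans $V^*$. Thus $M_F$ is a closed submanifold of $Y_n$, of dimension $\sum_{i=1}^n(2^i-1)=d$. The bundle $TM_F\oplus\mathbb R^n$ is the one associated with $W$.

**Lemma 4.1.** *We have $w(TM_F)=w(\xi|_{M_F})=1$.*

*Proof.* Put
$$f_i(x)=\prod_{\lambda\in F_i}(x+\lambda),\qquad v_i=\prod_{\lambda\in F_i\setminus F_{i-1}}\lambda.$$
The polynomials $f_i$ are additive in $x$, and
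$$f_i(x)=f_{i-1}(x)\bigl(f_{i-1}(x)+v_i\bigr).$$
The bundle associated with $W_i$ has a nowhere zero section over $M_F$. Its Euler class $v_i^2$ therefore vanishes, and $f_i(x)^2=f_{i-1}(x)^4$ in $H^*(M_F)[x]$. Since $f_0(x)=x$, we obtain $f_n(x)^2=x^{2^{n+1}}$. Finally, $w(W)=f_n(1)^2=1$. ∎

We take for $M$ the disjoint union of the $M_F$.

### 4.2. Surjectivity in homology

Order $\Lambda$ totally and give its $i$-th element the weight $2^i$. The weight of a subset is the sum of the weights of its elements, so distinct bases have distinct weights.

Let $\beta=\{\lambda_1<\dots<\lambda_n\}$ be a basis, and let $F_i$ be the span of $\lambda_1,\dots,\lambda_i$. Put
$$C_i=\{\lambda\in F_i\setminus F_{i-1}:\lambda<\lambda_i\},\qquad C=C_1\cup\dots\cup C_n.$$
We need two observations.

**(a)** Choosing one element of each $C_i\cup\{\lambda_i\}$ gives a basis. It is lighter than $\beta$ unless it equals $\beta$.

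**(b)** Every basis disjoint from $C$ is at least as heavy as $\beta$. To see this, write it as $\{\mu_1<\dots<\mu_n\}$. One of $\mu_1,\dots,\mu_i$ lies in $F_j\setminus F_{j-1}$ for some $j\ge i$. Not being in $C_j$, this element is at least $\lambda_j$. Hence $\mu_i\ge\lambda_i$.

Let $U\subset Y_n$ be the open set of points whose support contains a basis no heavier than $\beta$. Let $U'\subset U$ be the open set of points whose support contains a strictly lighter basis. As $\beta$ runs through the bases in order of weight, the sets $U$ form a finite filtration of $Y_n$, in which $U'$ is the term preceding $U$.

By (a) and (b),
$$U\setminus U'=\{z\in U: z_\lambda=0\text{ for all }\lambda\in C\}=\bigl((\mathbb C^\times)^\beta\times\mathbb C^{\Lambda\setminus(\beta\cup C)}\bigr)/V.\tag{3}$$
This is a submanifold, closed in $U$, whose normal bundle is associated with $\mathbb C^C$. It deformation retracts onto the torus
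$$\tau=(S^1)^\beta/V\cong(\mathbb RP^1)^n.$$
Thus the cofibre of $U'\subset U$ is a Thom space over $\tau$. This proves that $\Sigma^\infty(Y_n)_+$ is finite. Since $\beta$ is a basis, the map $H^*BV\to H^*\tau$ is onto.

Now consider the closed manifold
$$M_\beta=\Bigl(\prod_{i=1}^nS\bigl(\mathbb C^{C_i\cup\{\lambda_i\}}\bigr)\Bigr)\Big/V\ \subset\ M_F.$$
By (a), it lies in $U$. It meets the submanifold (3) transversally, exactly in $\tau$. Excision and the Thom isomorphism give
$$H_*(M_\beta,M_\beta\setminus\tau)\xrightarrow{\ \cong\ }H_*(U,U').$$
The map $H_*M_\beta\to H_*(M_\beta,M_\beta\setminus\tau)$ is Poincaré dual to the restriction $H^*M_\beta\to H^*\tau$. That restriction is onto, because $H^*BV\to H^*\tau$ factors through it. Hence the composite $H_*M_\beta\to H_*U\to H_*(U,U')$ is onto.

It follows that
$$0\to H_*U'\to H_*U\to H_*(U,U')\to0\tag{4}$$
is exact, and that $H_*U$ is spanned by the images of $H_*U'$ and $H_*M_\beta$. By induction, $H_*M\to H_*Y_n$ is onto. With Lemma 4.1, this proves part 1 of Proposition 3.5.

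### 4.3. The cohomology ring

By (3), $U\setminus U'$ is the transverse zero set of a section over $U$ of the bundle associated with $\mathbb C^C$. The Thom class in $H^*(U,U')$ therefore maps to the Euler class $\prod_{\lambda\in C}\lambda^2$ in $H^*U$.

Since $H^*BV\to H^*\tau$ is onto, this Thom class generates $H^*(U,U')$ over $H^*BV$. So the kernel of $H^*U\to H^*U'$ lies in the image of $H^*BV$. By induction, $H^*BV\to H^*Y_n$ is onto.

For a hyperplane $\Pi\subset V^*$, the coordinates indexed by $V^*\setminus\Pi$ have no common zero on $Y_n$. Hence $\prod_{\lambda\notin\Pi}\lambda^2=0$ in $H^*Y_n$, and we obtain a surjection $Q_n\to H^*Y_n$.

By (4), each basis contributes $\dim H_*\tau=2^n$ to the dimension of $H_*Y_n$. This dimension is therefore $2^nb_n$, which equals $\dim Q_n$ by Theorem 2.2(1). This proves part 2 of Proposition 3.5. ∎

## 5. Spectra with Brown–Gitler cohomology

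By duality, $N(m)$ is the number of homotopy types of finite spectra with cohomology $J(m)$. We call these spectra *realizations*. We have $N(0)=1$, and $N(2h+1)=N(2h)$ because $J(2h+1)\cong\Sigma J(2h)$.

From now on $m=2h\ge2$. For $a\in\{h,m\}$ put
$$r_s(a)=\dim\bigl(R_sJ(a)\bigr)^{m-1}.$$
By (2), this is zero when $2^s\ge m$.

**Theorem 5.1.** *We have*
$$\max_{s\ge2}\,r_s(h)\ \le\ \log_2N(m)\ \le\ \sum_{s\ge2}r_s(m).$$

Studying realizations through the groups $\mathrm{Ext}^{s,s-1}$ is a standard method; see for instance [BE20, §5]. Here Corollary 2.4 computes these groups and also supplies the maps needed to construct realizations.

### 5.1. The upper bound

Let $H=H\mathbb F_2$, let $\bar H$ be the fibre of $S^0\to H$, and let $\bar H^s$ be its $s$-th smash power. Write $E_r(X,X')$ for the Adams spectral sequence, with
$$E_1^{s,t}=[\Sigma^{t-s}X,\,H\wedge\bar H^s\wedge X'],\qquad E_2^{s,t}=\mathrm{Ext}^{s,t}(H^*X',H^*X).$$
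A map $\Sigma^{t-s}X\to\bar H^s\wedge X'$ defines a class in $E_2^{s,t}$ on which all differentials vanish. We use Moss's composition pairing [Mos68]. It is the Yoneda product on $E_2$, and it satisfies the Leibniz rule on every page.

Since $\mathrm{End}\,J(m)=\mathbb F_2$, the cohomology of a realization is identified with $J(m)$ in only one way. For realizations $X$ and $X'$, let $u(X,X')\in E_2^{0,0}(X,X')$ be the identity of $J(m)$.

The spectra $X$ and $X'$ are equivalent exactly when all differentials vanish on $u(X,X')$. Indeed, convergence then realizes $u(X,X')$ by an element of $[X,X']\otimes\mathbb Z_2$. That element is congruent modulo 2 to an actual map, which is an equivalence.

Write $X\sim_rX'$ if both $u(X,X')$ and $u(X',X)$ survive to $E_r$. This is an equivalence relation, and $\sim_2$ has only one class.

Suppose that $X\sim_rX_0\sim_rX'$. Composition with the surviving identity classes gives isomorphisms
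$$E_q(X,X')\cong E_q(X_0,X_0),\qquad 2\le q\le r.\tag{5}$$
They commute with $d_q$ for $q<r$, and for $q=2$ the isomorphism is the identity of $\mathrm{Ext}(J(m),J(m))$.

Let $o(X,X')\in E_r^{r,r-1}(X_0,X_0)$ correspond to $d_ru(X,X')$ under (5). The Leibniz rule gives
$$o(X_0,X')=o(X_0,X)+o(X,X').$$
If $o(X_0,X)=o(X_0,X')$, then $o(X,X')=0$. By symmetry $o(X',X)=0$ as well, so $X\sim_{r+1}X'$.

Each $\sim_r$-class therefore splits into at most $|\mathrm{Ext}^{r,r-1}(J(m),J(m))|$ classes for $\sim_{r+1}$. Multiplying these bounds for $r\geq 2$ and using Corollary 2.4 gives the upper bound in Theorem 5.1.

### 5.2. The lower bound

The next lemma produces maps from iterated transfers. Compare [Goe86] and [Kuh23].

**Lemma 5.2.** *Let $Z$ be a finite spacelike spectrum, $k\ge1$ and $s\ge0$. For every $x\in\mathrm{Ext}^{s,s-1}(H^*Z,J(k))$ there is a map $\mathbf T(k-1)\to\bar H^s\wedge Z$ whose class in*
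$$\mathrm{Ext}^{s,s}(H^*Z,J(k-1))=\mathrm{Ext}^{s,s-1}(H^*Z,\Sigma J(k-1))$$
*is sent to $x$ by $\sigma_*$.*

*Proof.* By Corollary 2.4, $x=g_*(\theta_s\otimes H^*Z)$ for some $g:\Sigma P_s\otimes H^*Z\to J(k)$. The defining property of the modules $J$ gives $g=\sigma\circ\Sigma g'$, with $g':P_s\otimes H^*Z\to J(k-1)$. By Theorem 2.1, $g'$ is induced by a map
$$\mathbf T(k-1)\longrightarrow B(\mathbb Z/2)^s_+\wedge Z.$$
The transfer $t$ lifts to $\bar H$. The $s$-th smash power of a lift is a map $B(\mathbb Z/2)^s_+\to\bar H^s$ with class $\theta_s$. Smash it with $Z$ and compose. ∎

**Corollary 5.3.** *In $E_r(\mathbf T(m),\mathbf T(m))$, $r\geq2$, no nonzero differential enters the column $t-s=-1$.*

*Proof.* Apply the lemma with $Z=\mathbf T(m)$ and $k=m+1$. Since $m$ is even, $\sigma$ is an isomorphism. So all differentials vanish on the column $t-s=0$. ∎

The sequence (1) is realized by a cofibration
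$$\mathbf T(m-1)\xrightarrow{\ \partial\ }\mathbf T(h)\longrightarrow\mathbf T(m)\longrightarrow\Sigma\mathbf T(m-1).$$
This is well known, and also follows from what precedes. Theorem 2.1 realizes $\sigma$ by the last map. Its fibre has cohomology $J(h)$ and injects in homology into the finite spacelike spectrum $\mathbf T(m)$. By Lemma 3.1 the fibre is receptive, so it is equivalent to $\mathbf T(h)$.

We now perturb $\partial$. Fix $s\ge2$. For each $x\in\mathrm{Ext}^{s,s-1}(J(h),J(m))$, choose
$$\tilde\epsilon_x:\mathbf T(m-1)\to\bar H^s\wedge\mathbf T(h)$$
as in Lemma 5.2, with $\tilde\epsilon_0=0$. Let $\epsilon_x$ be its projection to $\mathbf T(h)$. Define $X_x$ by the cofibration
$$\mathbf T(m-1)\xrightarrow{\ \partial+\epsilon_x\ }\mathbf T(h)\xrightarrow{\ i_x\ }X_x\xrightarrow{\ p_x\ }\Sigma\mathbf T(m-1).$$
The map $\epsilon_x$ has Adams filtration at least two, so $\partial+\epsilon_x$ and $\partial$ define the same extension of $\mathcal A$-modules. Hence $X_x$ is a realization, and this cofibration induces (1). Also $X_0=\mathbf T(m)$.

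The surjection $J(m)\to J(h)$ induces a map
$$\rho:\mathrm{Ext}^{s,s-1}(J(h),J(m))\longrightarrow\mathrm{Ext}^{s,s-1}(J(m),J(m)).$$
It is injective, by Corollary 2.4 and the exactness of $R_s$.

**Lemma 5.4.** *The class $u(X_x,X_y)$ survives to $E_s$, and $d_su(X_x,X_y)$ is represented by $\rho(x-y)$.*

*Proof.* Put $\gamma=(1\wedge i_y)(\tilde\epsilon_x-\tilde\epsilon_y)$. Since $i_y(\partial+\epsilon_y)=0$, the following square commutes up to homotopy:
$$\begin{array}{ccc}
\mathbf T(m-1)&\xrightarrow{\ \partial+\epsilon_x\ }&\mathbf T(h)\\
{\scriptstyle\gamma}\big\downarrow&&\big\downarrow{\scriptstyle i_y}\\
\bar H^s\wedge X_y&\longrightarrow&X_y.
\end{array}$$
It induces a map of horizontal cofibres $\tilde u:X_x\to(S^0/\bar H^s)\wedge X_y$. The composite of $\tilde u$ with the connecting map to $\Sigma\bar H^s\wedge X_y$ is $\Sigma\gamma\circ p_x$.

Let $u\in E_1^{0,0}=[X_x,H\wedge X_y]$ be the image of $\tilde u$. By the definition of the differentials, $u$ survives to $E_s$, and $d_su$ is represented by $\Sigma\gamma\circ p_x$. By naturality, the class of this last map in $E_2$ is $\rho(x-y)$.

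It remains to identify $u$. The corresponding $\mathcal A$-linear map satisfies $i_x^*\circ u=i_y^*\ne0$. It is therefore the nonzero endomorphism of $J(m)$, that is, $u=u(X_x,X_y)$. ∎

The lemma shows that $X_x\sim_s\mathbf T(m)$ for all $x$. If $x\ne y$, then $\rho(x-y)\ne0$ in $E_2$. By (5) and Corollary 5.3, no differential $d_q$ with $q<s$ enters the column $t-s=-1$ of $E_q(X_x,X_y)$. Hence $d_su(X_x,X_y)\ne0$, and $X_x\not\simeq X_y$.

There are $2^{r_s(h)}$ choices of $x$. This completes the proof of Theorem 5.1. ∎

### 5.3. The spectra determined by their cohomology

*Proof of Theorem 1.4, parts 1 and 2.* Finiteness follows from Theorem 5.1. Recall that $m=2h\ge2$, so $m-1$ is odd.

For $s\ge2$, the only odd exponent in the denominator of (2) is $2^s-1$, and all exponents in the numerator are even. Thus $r_s(m)\ne0$ forces
$$m-1\ge2^s\alpha(m)+2^s-1.$$
So $N(m)=1$ whenever $m<4\alpha(m)+4$.

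Suppose instead that $m\ge4\alpha(m)+4$. The module $J(h)$ is nonzero in degree $\alpha(h)=\alpha(m)$. The odd integer $m-1-4\alpha(m)$ is at least 3, so it is a sum of twos and threes. By (2), $r_2(h)\ge1$, and hence $N(m)\ge2$.

The inequality $m\ge4\alpha(m)+4$ holds for every even $m\ge16$. This is clear if $\alpha(m)\le3$, and otherwise follows from $m\ge2^{\alpha(m)+1}-2$. Among $2,4,\dots,14$ it holds only for $8$ and $12$. This proves part 1.

For $m=8$ and $m=12$, formula (2) gives $r_2(h)=r_2(m)=1$, and $r_s(m)=0$ for $s\ge3$. The two bounds of Theorem 5.1 agree, which proves part 2. ∎

## 6. Appendix: the asymptotic count

*Proof of Theorem 1.4, part 3.* It suffices to treat large even $m$. Put $L=\log_2m$. By §2.1 and (2), $r_s(a)$ is the number of solutions in nonnegative integers of
$$\sum_jc_j2^j=a,\qquad\sum_{i=0}^{s-1}a_i(2^s-2^i)+2^s\sum_jc_j=m-1.\tag{6}$$
Only $s\le L$ and $j\le L$ can occur. Put
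$$\varphi(s)=2s(L-s)+\tfrac12(L-s)^2=\tfrac23L^2-\tfrac32\bigl(s-\tfrac L3\bigr)^2.$$

**Upper estimate.** In a solution of (6), $a_i\le2m/2^s$ and $c_j\le m/2^{\max(s,j)}$. Whenever $r_s(m)\neq0$, it follows that
$$\log_2r_s(m)\le s(L-s)+\sum_{0\le j\le L}\bigl(L-\max(s,j)\bigr)+O(L)=\varphi(s)+O(L).$$
The bound is uniform in $s$. Summing over at most $L$ values of $s$ gives
$$\log_2\sum_{s\ge2}r_s(m)\le\tfrac23L^2+O(L).$$

**Lower estimate.** Take $s=\lfloor L/3\rfloor$ and $\mu=m/(100L)$. Choose integers freely in the ranges
$$0\le a_i\le\mu/2^s\quad(1\le i\le s-2),\qquad0\le c'_j\le\mu/2^{\max(s,j)}\quad(0\le j\le L).$$
The number of choices is at least $2^{\varphi(s)-O(L\log L)}$.

We have $\sum c'_j2^j\le(L+1)\mu\le h$. Add to $c'_j$ the $j$-th binary digit of $h-\sum c'_j2^j$, and call the result $c_j$. Then the first equation of (6) holds with $a=h$.

In the second equation, the amount left for the terms in $a_0$ and $a_{s-1}$ is at least
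$$m-1-s\mu-(L+1)\mu-2^s(L+1).$$
For large $m$ this is at least $m/2$, which is at least $4^s$. The integers $2^s-1$ and $2^{s-1}$ are coprime, and their product is less than $4^s$. So the amount left is a nonnegative integer combination of them, and we obtain a solution of (6).

Since $c_j-c'_j\in\{0,1\}$, each solution comes from at most $2^{L+1}$ choices. Hence
$$\log_2r_s(h)\ge\tfrac23L^2-O(L\log L).$$
Theorem 5.1 now gives the result. ∎
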